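\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust]{cite}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\begin{document}

\title{\bf A short proof of the bound $\Delta^2-1$ for semistrong and $(0,1)$-relaxed strong edge coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge coloring is \emph{semistrong} if each edge has an end of degree $1$ in the subgraph induced by the vertices that its color class covers. It is \emph{$(0,1)$-relaxed strong} if each edge shares its color with at most one edge at distance $2$.

Settling a conjecture of Lu\v{z}ar, Mockov\v{c}iakov\'a and Sot\'ak, Lin and Lin proved that every connected graph with maximum degree $\Delta\ge3$, other than $K_{\Delta,\Delta}$, has a coloring with both properties that uses at most $\Delta^2-1$ colors. We give a short, self-contained proof. It shows that any assignment of $\Delta^2-1$ colors minimizing one simple cost function has both properties.
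\end{abstract}

\section{Introduction}\label{sec:1}

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of a vertex $v$ of a graph $G$, $d(v)$ for its degree, and $\Delta$ for the maximum degree of $G$. If $M\subseteq E(G)$, then $G_M$ is the subgraph induced by the vertices that $M$ covers. Two distinct edges are at \emph{distance $1$} if they share an end, and at \emph{distance $2$} if they are disjoint and some edge joins them.

An edge coloring is \emph{strong} if edges at distance $1$ or $2$ always have different colors. The notion is due to Fouquet and Jolivet \cite{FJ}. Erd\H{o}s and Ne\v{s}et\v{r}il (see \cite{E}) conjectured that $\frac54\Delta^2$ colors suffice, with a slightly smaller bound for odd $\Delta$. A recent preprint of Cheng and Wang \cite{CW} gives a computer-assisted proof for $\Delta\ge1275$.

Gy\'arf\'as and Hubenko \cite{GH} proposed a weaker requirement. They call an edge coloring \emph{semistrong} if each color class $M$ is a matching and each edge of $M$ has an end of degree $1$ in $G_M$. The least number of colors in such a coloring is denoted by $\chi'_{ss}(G)$. Lu\v{z}ar, Mockov\v{c}iakov\'a and Sot\'ak \cite{LMS} showed that $\chi'_{ss}(G)\le\Delta^2$. They also made the following conjecture, and verified it for $\Delta=3$.

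\begin{conjecture}[\cite{LMS}]\label{conj}
If $G$ is connected and is not $K_{\Delta,\Delta}$, then $\chi'_{ss}(G)\le\Delta^2-1$.
\end{conjecture}

Lin and Lin \cite{LL} proved that this holds with the single exception of the cycle $C_7$.

\begin{theorem}[\cite{LL}]\label{thm:two}
The cycles $C_4$ and $C_7$ satisfy $\chi'_{ss}=4$. All other connected graphs with $\Delta=2$ satisfy $\chi'_{ss}\le3$.
\end{theorem}

\begin{theorem}[\cite{LL}]\label{thm:semi}
Let $\Delta\ge3$. Then $\chi'_{ss}(K_{\Delta,\Delta})=\Delta^2$, and all other connected graphs with maximum degree $\Delta$ satisfy $\chi'_{ss}\le\Delta^2-1$.
\end{theorem}

A second relaxation comes from He and Lin \cite{HL}. An edge coloring is \emph{$(s,t)$-relaxed strong} if each edge shares its color with at most $s$ edges at distance $1$ and at most $t$ edges at distance $2$. The least number of colors needed is $\chi'_{(s,t)}(G)$. The argument of \cite{LL} bounds this parameter as well.

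\begin{theorem}[\cite{LL}]\label{thm:relaxed}
We have $\chi'_{(0,1)}(C_7)=4$. All other connected graphs with maximum degree $\Delta\ge2$ satisfy $\chi'_{(0,1)}\le\Delta^2-1$.
\end{theorem}

We give a short proof of these three theorems that uses no outside results. We take a coloring that minimizes a weighted count of monochromatic pairs of edges. If some edge has too many conflicts, we uncolor it. The uncolored edge can then be moved anywhere in the graph at no cost, and moving it towards a farthest vertex gives a contradiction.

\medskip
\noindent{\bf Remark 1.} Several ingredients come from earlier work. Minimizing the number of monochromatic pairs goes back to Lov\'asz \cite{Lo}, and it is how the bound $\Delta^2$ is proved in \cite{LMS}. Colorings with weighted conflicts are studied in \cite{A}. Moving an uncolored element is a familiar device in work on Brooks' theorem (see \cite{CR} for a survey of that theorem), and it is applied to strong edge coloring in \cite{CW}. The closest work is \cite{LL}, from which we take the ideas of examining equality in the count of \cite{LMS} and of shifting colors along a path. In particular, our Claim~\ref{cl:one} is a counterpart of Claims 6 and 7 there.

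\medskip
\noindent{\bf Remark 2.} The proof in \cite{LL} is the only earlier one that we know. It treats a family of graphs on $2\Delta$ vertices separately, distinguishes six types of pairs of edges at distance $2$, and minimizes two quantities in turn over a restricted class of colorings. It runs through eleven claims and ends with a case analysis of recolorings. Two changes make these steps unnecessary. First, we minimize a single cost over all colorings, proper or not, and the cost of coloring an edge splits into one term for each end. Second, the choice of a farthest vertex replaces the final recolorings.

\medskip
Section~\ref{sec:2} disposes of paths, cycles and $K_{\Delta,\Delta}$. Section~\ref{sec:3} defines the cost, Section~\ref{sec:4} contains the main argument, and Section~\ref{sec:5} gives some closing comments.

\section{The proofs of two special cases}\label{sec:2}

\begin{lemma}\label{lem:two}
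We have $\chi'_{ss}(C_7)=\chi'_{(0,1)}(C_7)=4$. For every path, and for every cycle other than $C_4$ and $C_7$, both parameters are at most $3$.
\end{lemma}
\begin{proof}
Coloring the edges of a path $1,2,3,1,2,3,\dots$ gives a strong edge coloring. On a cycle, call the number of steps from an edge to the next edge of the same color a \emph{gap}. For $n\ne4$, each of the two properties holds for a proper edge coloring of $C_n$ exactly when no color has two consecutive gaps equal to $2$.

Every $n\ge3$ other than $4$ and $7$ is a sum of threes and fives. So we can color $C_n$ by concatenating blocks $123$ and $12312$, and this meets the condition on gaps. In $C_7$, a matching of three edges has gaps $2,2,3$. Hence each color is used at most twice and four colors are needed. The coloring $1231234$ shows that four suffice.
\end{proof}

\begin{lemma}\label{lem:K}
For $\Delta\ge2$, we have $\chi'_{ss}(K_{\Delta,\Delta})=\Delta^2$ and $\chi'_{(0,1)}(K_{\Delta,\Delta})\le\Delta^2-1$.
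\end{lemma}
\begin{proof}
The ends of any two disjoint edges induce a $4$-cycle, so a coloring is semistrong exactly when all $\Delta^2$ edges have different colors. Giving one color to two disjoint edges, and a new color to each other edge, yields a $(0,1)$-relaxed strong edge coloring.
\end{proof}

Since $C_4=K_{2,2}$, these lemmas prove Theorem~\ref{thm:two}, and they reduce Theorems~\ref{thm:semi} and~\ref{thm:relaxed} to the next statement.

\begin{theorem}\label{thm:main}
Every connected graph $G$ with maximum degree $\Delta\ge3$, other than $K_{\Delta,\Delta}$, has an edge coloring with at most $\Delta^2-1$ colors that is both semistrong and $(0,1)$-relaxed strong.
\end{theorem}

\section{Preliminaries and notation}\label{sec:3}

Fix $G$ as in Theorem~\ref{thm:main}, and fix a set of $\Delta^2-1$ colors. From now on, a \emph{coloring} is any assignment of these colors to the edges of $G$, not necessarily proper. A \emph{near-coloring} is such an assignment to all edges but one. The uncolored edge is its \emph{hole}.

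For distinct edges $e$ and $f$, let
\[
w(e,f)=\bigl|\{(x,y): x\in e,\ y\in f,\ xy\in E(G)\}\bigr|=w(f,e).
\]
For disjoint edges, this is the number of edges joining them. For adjacent edges, it is $3$ if they lie in a common triangle and $2$ otherwise.

The \emph{cost} of a coloring or near-coloring is the sum of $w(e,f)$ over all unordered pairs of distinct edges of the same color. The \emph{load} of a colored edge $e$ is the sum of $w(e,f)$ over the other edges $f$ of its color. Thus uncoloring an edge lowers the cost by its load.

\begin{observation}\label{ob:load}
A coloring in which every load is at most $1$ is both semistrong and $(0,1)$-relaxed strong.
\end{observation}
\begin{proof}
We have $w\ge2$ at distance $1$ and $w\ge1$ at distance $2$. So the coloring is proper and $(0,1)$-relaxed strong. An edge $uv$ in a color class $M$ then has load $(d_{G_M}(u)-1)+(d_{G_M}(v)-1)$, and one of these two terms must be zero.
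\end{proof}

Given a near-coloring and a color $\alpha$, let $d_\alpha(y)$ be the number of edges of color $\alpha$ at the vertex $y$, and put
\[
n_\alpha(x)=\sum_{y\in N(x)}d_\alpha(y).
\]

\begin{observation}\label{ob:count}
In a near-coloring with hole $uv$, the following hold.

$(1)$ Giving $uv$ the color $\alpha$ raises the cost by $n_\alpha(u)+n_\alpha(v)$.

$(2)$ $\sum_\alpha n_\alpha(u)\le\Delta^2-1$, and equality requires $d(u)=\Delta$. The same holds for $v$.
\end{observation}
\begin{proof}
Both quantities in (1) count the triples $(x,y,f)$ in which $x\in\{u,v\}$, $y\in N(x)$, and $f$ is an edge at $y$ that already has color $\alpha$. For (2), the only neighbor of $u$ incident with the hole is $v$, so $\sum_\alpha n_\alpha(u)=\bigl(\sum_{y\in N(u)}d(y)\bigr)-1\le\Delta d(u)-1$.
\end{proof}

To \emph{shift} the hole $e$ to an adjacent edge $f$ is to give $e$ the color of $f$ and then uncolor $f$.

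\section{The proof of Theorem~\ref{thm:main}}\label{sec:4}

Take a coloring of minimum cost $m$. By Observation~\ref{ob:load}, it is enough to show that all its loads are at most $1$. Suppose that some edge has load at least $2$. Uncoloring it leaves a near-coloring of cost at most $m-2$. We call every near-coloring of cost at most $m-2$ \emph{cheap}.

\begin{claim}\label{cl:two}
In a cheap near-coloring with hole $uv$, we have $n_\alpha(u)+n_\alpha(v)=2$ for every color $\alpha$. Moreover, $d(u)=d(v)=\Delta$.
\end{claim}
\begin{proof}
No coloring costs less than $m$, so $n_\alpha(u)+n_\alpha(v)\ge2$ for each of the $\Delta^2-1$ colors, by Observation~\ref{ob:count}(1). By Observation~\ref{ob:count}(2), these numbers add up to at most $2(\Delta^2-1)$. Hence equality holds throughout.
\end{proof}

\begin{claim}\label{cl:shift}
Shifting the hole of a cheap near-coloring gives a cheap near-coloring. Moreover, $G$ is $\Delta$-regular and triangle-free.
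\end{claim}
\begin{proof}
Shift the hole $e$ to an adjacent edge $f$. Coloring $e$ raises the cost by exactly $2$, by Claim~\ref{cl:two}. Uncoloring $f$ then lowers it by at least $w(e,f)\ge2$, so the result is cheap. The rise of $2$ includes the term $w(e,f)$, so $e$ and $f$ lie in no common triangle.

As $G$ is connected, repeated shifts make any given edge the hole of a cheap near-coloring. Hence no edge lies in a triangle, and $G$ is $\Delta$-regular by Claim~\ref{cl:two}.
\end{proof}

\begin{claim}\label{cl:one}
In a cheap near-coloring with hole $uv$, we have $n_\alpha(x)=1$ for every color $\alpha$ and every $x\in N(u)\cup N(v)$.
\end{claim}
\begin{proof}
We first show that
\begin{equation}\label{eq:star}
n_\alpha(u)+n_\alpha(x)=2\qquad\text{for every }x\in N(u).
\end{equation}
For $x=v$ this is Claim~\ref{cl:two}. Otherwise, let $\beta$ be the color of $ux$, and shift the hole to $ux$. This raises $d_\beta(v)$ by one, lowers $d_\beta(x)$ by one, and changes no other number $d_\gamma(y)$. Both $v$ and $x$ lie in $N(u)$, and neither lies in $N(x)$, since $G$ is triangle-free. So $n_\alpha(u)$ and $n_\alpha(x)$ are unchanged, and Claim~\ref{cl:two} for the new near-coloring gives \eqref{eq:star}.

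If $n_\alpha(u)=2$, then some $x\in N(u)$ is incident with an edge $xy$ of color $\alpha$. But then $n_\alpha(x)\ge d_\alpha(y)\ge1$, contrary to \eqref{eq:star}. Thus $n_\alpha(u)\le1$, and likewise $n_\alpha(v)\le1$. By Claim~\ref{cl:two}, both equal $1$. The claim now follows from \eqref{eq:star} and its analogue for $v$.
\end{proof}

Fix a cheap near-coloring $\phi$ with hole $uv$, and choose a vertex $z$ whose distance $r$ from $\{u,v\}$ is as large as possible. If $r\le1$, then $N(u)$ and $N(v)$ cover $V(G)$. By Claim~\ref{cl:shift}, they are disjoint independent sets of size $\Delta$ in a $\Delta$-regular graph, so $G=K_{\Delta,\Delta}$. This is excluded, and therefore $r\ge2$.

\begin{claim}\label{cl:far}
Under $\phi$, every $y\in N(z)$ is incident with an edge whose color $\beta$ satisfies
\begin{equation}\label{eq:far}
n_\beta(z)=2\qquad\text{and}\qquad n_\alpha(z)=1\ \text{ for all }\alpha\ne\beta.
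\end{equation}
\end{claim}
\begin{proof}
Let $p_0p_1\dots p_t$ be a shortest path from $\{u,v\}$ to $y=p_t$, say with $p_0=v$. The choice of $z$ gives $1\le t\le r$. On the path $P=up_0p_1\dots p_t$, the only neighbor of $z$ is $y$. Indeed, an edge $zp_{t-1}$ would create a triangle, and the vertices before $p_{t-1}$ are within distance $r-2$ of $\{u,v\}$.

Let $\beta=\phi(p_{t-1}y)$, and shift the hole along $P$ until it reaches $p_{t-1}y$. Only edges of $P$ are affected, so the only change at a neighbor of $z$ is that $y$ loses one edge of color $\beta$. Thus $n_\beta(z)$ drops by one, and $n_\alpha(z)$ is unchanged for $\alpha\ne\beta$. The new near-coloring is cheap, and $z$ is adjacent to an end of its hole. By Claim~\ref{cl:one}, all these numbers now equal $1$. Hence \eqref{eq:far} holds under $\phi$.
\end{proof}

At most one color $\beta$ satisfies \eqref{eq:far}. So all $\Delta$ neighbors of $z$ are incident with edges of this same color, and
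\[
2=n_\beta(z)=\sum_{y\in N(z)}d_\beta(y)\ge\Delta\ge3.
\]
This contradiction proves Theorem~\ref{thm:main}. \qed

\section{Summary}\label{sec:5}

We have reproved the theorems of Lin and Lin by showing that, for a connected graph other than $K_{\Delta,\Delta}$ with $\Delta\ge3$, every coloring of minimum cost with $\Delta^2-1$ colors is both semistrong and $(0,1)$-relaxed strong. The exclusion of $K_{\Delta,\Delta}$ is used only to obtain $r\ge2$, and the hypothesis $\Delta\ge3$ only in the last line.

For $\Delta=3$, the $5$-prism has $\chi'_{ss}=8$ \cite{LMS}, so the bound is attained. Lin and Lin \cite{LL} ask whether it can be lowered for large $\Delta$.

\medskip
\noindent{\bf Problem 1} (\cite{LL}). For sufficiently large $\Delta$, does every connected graph $G$ other than $K_{\Delta,\Delta}$ satisfy $\chi'_{ss}(G)\le\Delta^2-\Delta+1$?

\medskip
Our argument does not answer this question, since with fewer than $\Delta^2-1$ colors the count in Claim~\ref{cl:two} no longer forces equality.

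\begin{thebibliography}{10}

\bibitem{A} J. Araujo, J.-C. Bermond, F. Giroire, F. Havet, D. Mazauric and R. Modrzejewski, \emph{Weighted improper colouring}, J. Discrete Algorithms \textbf{16} (2012), 53--66.

\bibitem{CW} J. Cheng and R. Wang, \emph{The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of large maximum degree}, arXiv:2612.29989 (2026).

\bibitem{CR} D. W. Cranston and L. Rabern, \emph{Brooks' theorem and beyond}, J. Graph Theory \textbf{80} (2015), 199--225.

\bibitem{E} P. Erd\H{o}s, \emph{Problems and results in combinatorial analysis and graph theory}, Discrete Math. \textbf{72} (1988), 81--92.

\bibitem{FJ} J.-L. Fouquet and J.-L. Jolivet, \emph{Strong edge-colorings of graphs and applications to multi-$k$-gons}, Ars Combin. \textbf{16A} (1983), 141--150.

\bibitem{GH} A. Gy\'arf\'as and A. Hubenko, \emph{Semistrong edge coloring of graphs}, J. Graph Theory \textbf{49} (2005), 39--47.

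\bibitem{HL} D. He and W. Lin, \emph{On $(s,t)$-relaxed strong edge-coloring of graphs}, J. Comb. Optim. \textbf{33} (2017), 609--625.

\bibitem{LL} Y. Lin and W. Lin, \emph{Semistrong edge coloring and $(0,1)$-relaxed strong edge coloring of graphs}, arXiv:2310.12552 (2023).

\bibitem{Lo} L. Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. \textbf{1} (1966), 237--238.

\bibitem{LMS} B. Lu\v{z}ar, M. Mockov\v{c}iakov\'a and R. Sot\'ak, \emph{Revisiting semistrong edge-coloring of graphs}, J. Graph Theory \textbf{105} (2024), 612--632.

\end{thebibliography}

\end{document}
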